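\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Dom{\mathcal D}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\eps{\varepsilon}
\def\set#1{\{#1\}}
\def\st{\,|\,}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diff}{Diff}

\begin{document}

\title[Operators with positive coefficients]{Deficiency indices of
differential operators with positive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Everitt's problem on the deficiency index of
$\sum_{k=0}^n(-1)^k\partial^kp_k\partial^k$ on a half-line when the
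coefficients are nonnegative. For $n\geq2$ every integer from $n$ to $2n$
occurs, and if $p_n=1$ exactly those from $n$ to $2n-1$ occur. In particular,
$\partial^4-\partial p\partial+q$ with $p,q>0$ can be limit-$3$. We prove that
it is limit-$2$ if $p=O(x^{5/2})$ or $q=O(x^2)$, and that both exponents are
sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{Expression}
 M=\sum_{k=0}^n(-1)^k\partial^kp_k\partial^k,\qquad \partial=d/dx,
\end{equation}
be a differential expression on $[0,\infty)$ with smooth real coefficients and
$p_n>0$. The domains of its closed realizations in $L^2=L^2(0,\infty)$ lie
between $\Dom_{\min}$, the closure of $C_c^\infty(0,\infty)$ in the graph norm,
and
\begin{equation*}
 \Dom_{\max}=\set{u\in L^2\st Mu\in L^2}.
\end{equation*}
The deficiency index $d(M)=\frac12\dim\Dom_{\max}/\Dom_{\min}$ is the number of
boundary conditions in a selfadjoint realization. One always has
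$n\leq d(M)\leq 2n$, and Glazman \cite{Gl} showed that all these values occur.
One says that $M$ is limit-$d$ if $d(M)=d$. The extreme cases $d=n$ and $d=2n$
are called limit-point and limit-circle; in the first, no condition is needed
at infinity.

In this paper we assume that
\begin{equation}\label{Positive}
 p_n>0,\qquad p_k\geq0\quad\text{for }k=0,\dots,n-1,
\end{equation}
and ask which values of $d(M)$ remain possible. If $n=1$, a theorem of Weyl
\cite{We} gives $d(M)=1$ with no restriction on the size of the coefficients.
The question whether \eqref{Positive} implies $d(M)=n$ in higher order goes
back to Everitt, see \cite{Ev68,Ka77}. Its first and most studied instance is
\begin{equation}\label{Fourth}
 M=\partial^4-\partial p\,\partial+q,\qquad p\geq 0,\quad q\geq0.
\end{equation}
We show in Theorem~\ref{LimitThree} that \eqref{Fourth} can be limit-$3$. In
Theorems~\ref{FullRange} and \ref{MonicRange} we find all possible indices in
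every order $2n\geq4$: they are $n,\dots,2n$ in general, and $n,\dots,2n-1$ if
$p_n=1$.

Sufficient conditions for \eqref{Fourth} to be limit-$2$ were given by Everitt
\cite{Ev68,Ev69}, Eastham \cite{Ea71} and Devinatz \cite{De73a}; see also the
survey \cite{De73b}. They cover, for instance, $p=O(x^2)$ with arbitrary
$q\geq0$. Kauffman \cite{Ka76} treated equations having a nonoscillatory
solution, and a class of coefficients that includes the polynomials. In
\cite{Ka77} he found that in order six \eqref{Positive} does not imply the
limit-point case; his example has powers of $x$ as coefficients. Such examples
were studied further by Paris and Wood \cite{PW}, and Schultze \cite{Sc}
obtained the values $d=n+2k$, $0\leq k<n/2$. As far as we know, this is where
the problem stood. It leaves open all cases with $d-n$ odd, the case $d=2n$,
and the question whether any fourth order expression satisfying
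\eqref{Positive} fails to be limit-point.

Our counting argument has an analogue in the work of Gil and Mendoza \cite{GM} on elliptic
cone operators. They show that the form $(Mu,v)-(u,Mv)$ pairs nonsingularly the
contributions of two indicial roots that are mirror images in a certain line.
For a semibounded operator they deduce that the roots on one side of the line
belong to the Friedrichs extension and those on the other side do not. Thus the
deficiency can be counted on the half that the Friedrichs extension omits. In
our construction we choose the omitted half first,
and then build an operator with positive coefficients around it. The theorems
of \cite{GM} cannot themselves be applied to the resulting operators. Indeed,
for the cone operators of Euler type satisfying \eqref{Positive}, $d-n$ is
always even, and is zero if $n=2$. In Section~\ref{Pairing} we explain this and
give a counting argument that does not refer to indicial roots
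(Proposition~\ref{Count}).

The omitted half will be the kernel of an operator $N$ of order $n$ whose
coefficients alternate in sign. In Section~\ref{Alternating} we show that, for
$n\geq2$, such an operator can have any number of square integrable solutions.
In Section~\ref{Prescribed} we prove that $N^\star pN$ has positive
coefficients for a suitable rapidly increasing $p$, and deduce
Theorem~\ref{FullRange}. Section~\ref{Monic} concerns the case $p_n=1$, where a
determinant estimate rules out $d=2n$ and a variant of the construction gives
the other values if $n\geq3$.

The expression \eqref{Fourth} needs a separate argument, given in
Section~\ref{FourthOrder}. There we study a square integrable solution in the
omitted half between consecutive zeros. The outcome is
Theorem~\ref{LimitTwo}: the expression is limit-$2$ if either
$p=O(x^{5/2})$ or $q=O(x^2)$, the other coefficient being unrestricted. The
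limit-$3$ examples of Theorem~\ref{LimitThree} have $p=O(x^{5/2+\eps})$ and
$q=O(x^{2+\eps})$, so neither exponent can be improved.
Section~\ref{Examples} contains explicit examples, among them a fourth order
equation with three independent solutions of finite energy.

Except when we say otherwise, $M$ satisfies \eqref{Positive}. Kernels of
differential expressions are taken without any growth condition, and $\star$
denotes the formal adjoint. The letters $c$ and $C$ stand for positive
constants that may change from line to line.

\section{Preliminaries}\label{SetUp}

For an interval $J$ let
\begin{equation*}
 Q_J(u,v)=\sum_{k=0}^n\int_Jp_ku^{(k)}\overline{v^{(k)}}\,dx,\qquad
 Q_J(u)=Q_J(u,u).
\end{equation*}
We call $Q(u)=Q_{[0,\infty)}(u)\in[0,\infty]$ the energy of $u$. Define vectors
$\xi(u)$ and $\eta(u)$ by
\begin{equation*}
 \xi_k=u^{(k)},\qquad
 \eta_k=\sum_{j=k+1}^n(-\partial)^{j-k-1}(p_ju^{(j)}),\qquad k=0,\dots,n-1.
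\end{equation*}
The equation $Mu=\lambda u$ is equivalent to the system
\begin{equation}\label{System}
 \xi_k'=\xi_{k+1},\qquad \eta_k'=p_k\xi_k-\eta_{k-1},\qquad k=0,\dots,n-1,
\end{equation}
in which $\xi_n$ stands for $\eta_{n-1}/p_n$ and $\eta_{-1}$ for
$\lambda\xi_0$. Integration by parts gives
\begin{equation}\label{Dirichlet}
 Q_{[a,b]}(u,v)=\int_a^b(Mu)\overline v\,dx
 +\eta(u)\cdot\overline{\xi(v)}\,\Big|_a^b.
\end{equation}

We use the following standard facts, see \cite[Chapter XIII]{DS} or \cite{Na}.
The index $d(M)$ equals $\dim(\ker(M-i)\cap L^2)$, and it does not change if a
constant is added to $p_0$. If $p_0\geq c>0$, then the minimal operator is
bounded below by $c$, and therefore
\begin{equation}\label{RealCount}
 d(M)=\dim(\ker M\cap L^2).
\end{equation}

Some of our examples will first be built with discontinuous coefficients. The
next lemma, an elementary result of Levinson type (cf.~\cite{Ea89}), allows us
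to smooth them.

\begin{lemma}\label{Stability}
Let $A$ be a locally integrable matrix function on $[0,\infty)$ and let $\Phi$
be a fundamental matrix of $Y'=AY$. There are numbers $\eps_j>0$ such that if
\begin{equation*}
 \int_j^{j+1}\|\tilde A-A\|\,dx\leq\eps_j,\qquad j=0,1,\dots,
\end{equation*}
then $Y'=\tilde AY$ has a fundamental matrix $\tilde\Phi=\Phi+O(e^{-x})$.
\end{lemma}

\begin{proof}
Let $K_j$ be the maximum of $\|\Phi\|+\|\Phi^{-1}\|$ on $[0,j+1]$ and let
$\eps_j=e^{-j}K_j^{-3}$. Then $B=\Phi^{-1}(\tilde A-A)\Phi$ satisfies
$\int_j^\infty\|B\|\leq2e^{-j}/K_j$. Since $B$ is integrable, $Z'=BZ$ has a
bounded fundamental matrix with $Z(\infty)=I$, and
$\|Z(x)-I\|\leq C\int_x^\infty\|B\|$. Take $\tilde\Phi=\Phi Z$.
\end{proof}

\section{The Pairing at Infinity}\label{Pairing}

For $u,v\in\Dom_{\max}$ let
$[u,v]_x=\big(\xi(u)\cdot\overline{\eta(v)}
-\eta(u)\cdot\overline{\xi(v)}\big)(x)$. By \eqref{Dirichlet} this has a limit
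as $x\to\infty$, and
\begin{equation}\label{Green}
 (Mu,v)-(u,Mv)=[u,v]_\infty-[u,v]_0.
\end{equation}
The space $\Dom_{\min}$ consists of those $u$ for which \eqref{Green} vanishes
for all $v\in\Dom_{\max}$. The data $\xi,\eta$ at $0$ of a function in
$C_c^\infty[0,\infty)$ are arbitrary, so $u\in\Dom_{\min}$ if and only if its
data at $0$ vanish and $[u,\cdot\,]_\infty=0$. Hence the null space of
$[\cdot,\cdot]_\infty$ is $\Dom_0=\Dom_{\min}+C_c^\infty[0,\infty)$, and
$[\cdot,\cdot]_\infty$ induces a nonsingular form on
\begin{equation*}
 \E=\Dom_{\max}/\Dom_0,\qquad \dim\E=2d(M)-2n.
\end{equation*}

Let $\Dom_F$ be the domain of the Friedrichs extension and $\E_F$ its image in
$\E$. An element $u$ of $\Dom_F$ is the $L^2$ limit of a sequence in
$C_c^\infty(0,\infty)$ which is Cauchy with respect to $Q$. Such a sequence
converges in $H^n(0,b)$ for every $b$, so $Q(u)<\infty$ and $\xi(u)(0)=0$.

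\begin{lemma}\label{Halves}
The form $[\cdot,\cdot]_\infty$ pairs $\E_F$ and $\E/\E_F$ nonsingularly. Both
spaces have dimension $d(M)-n$.
\end{lemma}

\begin{proof}
It suffices to show that $\E_F$ is its own orthogonal. If $u,v\in\Dom_F$, then
$[u,v]_0=0$, so $[u,v]_\infty=0$ by \eqref{Green}. Conversely, suppose that
$[u,v]_\infty=0$ for all $u\in\Dom_F$. After subtracting an element of
$C_c^\infty[0,\infty)$ we may assume that the data of $v$ at $0$ vanish. Then
$(Mu,v)=(u,Mv)$ for all $u\in\Dom_F$, and $v\in\Dom_F$ by selfadjointness.
\end{proof}

\begin{proposition}\label{Count}
Let $\G$ be a subspace of $\ker M$ such that every nonzero element of
$\G\cap L^2$ has infinite energy. Then
\begin{equation*}
 d(M)\geq n+\dim(\G\cap L^2).
\end{equation*}
Equality holds if $\dim\G=n$ and $p_0\geq1$.
\end{proposition}

\begin{proof}
The elements of $\Dom_F+\Dom_0$ have finite energy. So the natural map
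$\G\cap L^2\to\E/\E_F$ is injective, and the inequality follows from
Lemma~\ref{Halves}. If $p_0\geq1$, then $\ker M/(\ker M\cap L^2)$ has dimension
$2n-d(M)$ by \eqref{RealCount}. This space contains $\G/(\G\cap L^2)$, which
gives the opposite inequality when $\dim\G=n$.
\end{proof}

The connection between the limit-point case and finiteness of the energy on
$\Dom_{\max}$ is classical, cf.~\cite{Ka77}.

\smallskip
\begin{center} {\bf Appendix: The cone case} \end{center}
\smallskip

This appendix is not used in the proofs; it is included for comparison. Let
$p_k=\alpha_kx^{\nu+2k}$ on $[1,\infty)$, with $\alpha_k\geq0$ and
$\alpha_0,\alpha_n,\nu>0$. In the variable $t=1/x$, $M$ is an elliptic cone
operator in $t^{-\nu}\diff_b^{2n}$. We have $Mx^s=P(s)x^{s+\nu}$, where
\begin{equation*}
 P(s)=\sum_{k=0}^n\alpha_k\prod_{j=0}^{k-1}(s-j)(s^*-j),\qquad s^*=-1-\nu-s.
\end{equation*}
The polynomial $P$ is invariant under $s\mapsto s^*$ and positive on the line
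$\Re s=-(1+\nu)/2$, so it has $n$ roots on either side of that line. By
\cite[Sections 7 and 8]{GM}, the space $\E$ comes from the roots in the strip
$-\frac12-\nu<\Re s<-\frac12$, the root $s$ is paired with $\overline{s^*}$,
and $\E_F$ comes from the left half of the strip. Thus $d(M)-n$ is the number
of roots in the right half of the strip, in agreement with \eqref{RealCount}.

For real $s$ in the strip both $s$ and $s^*$ are negative, so $P(s)>0$. The
roots in question therefore come in conjugate pairs, and $d(M)-n$ is even. If
$n=2$ and $w=ss^*$, then
$P=\alpha_2w^2+(\alpha_1+(\nu+2)\alpha_2)w+\alpha_0$, which vanishes only if
$\Re w\leq0$. In the strip $\Re w>0$, so $d(M)=2$.

On the other hand, let $f$ be a real monic polynomial of degree $n$ and
$N=x^{-n}f(x\partial)$. Then $N^\star x^{\nu+2n}N$ has $P(s)=f(s)f(s^*)$. As
$\nu$ increases, the line moves to the left while the roots of $f$ stay fixed.
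So for large $\nu$ the half omitted by the Friedrichs extension is accounted
for by $\ker N$. This procedure makes sense for an arbitrary $N$, and it is the
one we shall follow.

\section{Alternating Operators}\label{Alternating}

\begin{definition}
An operator
\begin{equation}\label{AltForm}
 N=\sum_{k=0}^m(-1)^{m-k}c_k\partial^k,\qquad c_m=1,
\end{equation}
on $[0,\infty)$ is alternating if the $c_k$ are smooth and positive. It is
weakly alternating if they are nonnegative step functions, with finitely many
jumps on each bounded interval. We write $\kappa(N)=\dim(\ker N\cap L^2)$.
\end{definition}

If $m=1$ the nonzero solutions increase in modulus, so $\kappa(N)=0$. In higher
order there is no restriction.

\begin{proposition}\label{AllKappa}
If $m\geq2$ and $0\leq k\leq m$, there is an alternating operator $N$ of order
$m$ with $\kappa(N)=k$.
\end{proposition}

We prepare the proof with three lemmas. Note first that a nonnegative step
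function can be approximated by a smooth positive function as closely as
Lemma~\ref{Stability} requires. Applying that lemma to the first order system
for $(u,\dots,u^{(m-1)})$, we see that each weakly alternating operator can be
replaced by an alternating one with the same order and the same $\kappa$.

\begin{lemma}\label{AllSmall}
For every $m\geq2$ there is an alternating operator of order $m$ with
$\kappa=m$.
\end{lemma}

\begin{proof}
Let $\Pi(s)=\prod_{j=1}^l(s^2+j^2)$ if $m=2l$, and
$\Pi(s)=s\prod_{j=1}^l(s^2+j^2)$ if $m=2l+1$. The operator $\Pi(\partial)$ is
weakly alternating and all its solutions have period $2\pi$.

We claim that there is a weakly alternating operator $N_0$ on some interval
$[0,\tau]$ whose solution with initial data $(1,0,\dots,0)$ vanishes at $\tau$.
If $m$ is even we take $\Pi(\partial)$, since its solutions have mean zero. If
$m$ is odd we use $\partial^m-1$ on $[0,1]$, which makes $u'(1)>0$, and
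continue with $\partial(\partial^2-\partial+1)^l$. For $t\geq1$ the solution is
a constant plus $e^{t/2}\,\Re(f(t)e^{i\sqrt3t/2})$ with a polynomial $f\ne0$,
so it has a zero.

Let $S$ be the matrix taking the data $(u,\dots,u^{(m-1)})$ at $0$ of a
solution of $N_0u=0$ to its data at $\tau$. Its upper left entry is $0$. With
$D_r=\diag(1,r,\dots,r^{m-1})$ this gives $(D_0S)^2=0$. We can therefore fix
$r\in(0,1)$ such that $D_rS$ has spectral radius less than $1$.

Let $x_0=0$ and $x_{j+1}=x_j+r^j(\tau+2\pi\lceil r^{-j}\rceil)$, so that
$2\pi\leq x_{j+1}-x_j\leq\tau+4\pi$. On $[x_j,x_{j+1})$ use the variable
$t=(x-x_j)/r^j$, and impose the equation $N_0u=0$ for $t<\tau$ and
$\Pi(\partial_t)u=0$ for $t\geq\tau$. Rescaling does not change the signs of
the coefficients, so this defines a weakly alternating operator on
$[0,\infty)$. For a solution $u$ let
$Y_j=(r^{jk}u^{(k)}(x_j))_{k=0}^{m-1}$. The second part of each interval
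consists of whole periods. Hence $Y_{j+1}=D_rSY_j$, and $|u|\leq C|Y_j|$ on
$[x_j,x_{j+1}]$ with $C$ independent of $j$. So every solution decays
exponentially.
\end{proof}

\begin{lemma}\label{TooLarge}
Let $N$ have smooth coefficients. There are numbers $b_j>0$ such that $Nu=g$
has no solution in $L^2$ if $g$ is continuous and $g\geq b_j$ on $[j,j+1]$ for
all $j\geq1$.
\end{lemma}

\begin{proof}
Choose $\chi_j\in C_c^\infty(j,j+1)$, nonnegative with integral $1$, and let
$b_j=j(1+\|N^\star\chi_j\|)$. A solution $u\in L^2$ would satisfy
$b_j\leq(g,\chi_j)\leq\|u\|\,\|N^\star\chi_j\|$ for all $j$, which is
impossible.
\end{proof}

\begin{lemma}\label{Raise}
If $N$ is alternating of order $m$, there is an alternating operator of order
$m+1$ with the same $\kappa$.
\end{lemma}

\begin{proof}
When $(\partial-\Lambda)N$ is written in the form \eqref{AltForm}, its
coefficients of order $k\leq m$ are $\Lambda c_k-c_k'+c_{k-1}$, with
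$c_{-1}=0$. Choose a smooth function $\Lambda>0$ so large that these are
positive and that $g=\exp\int_0^x\Lambda$ satisfies the hypothesis of
Lemma~\ref{TooLarge}. The kernel of $(\partial-\Lambda)N$ is
$\set{u\st Nu\in\C g}$, and its intersection with $L^2$ is $\ker N\cap L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{AllKappa}]
By Lemma~\ref{Raise} it suffices to treat the pairs $(m,k)=(1,0)$, $(2,1)$, and
$(k,k)$ with $k\geq2$. For the first take $\partial-1$. The last is
Lemma~\ref{AllSmall}. For $(2,1)$ we use Meissner's equation $u''+bu=0$, where
$b$ has period $3\pi/4$ and
\begin{equation}\label{Meissner}
 b=1\ \text{ on }[0,\pi/2),\qquad b=4\ \text{ on }[\pi/2,3\pi/4).
\end{equation}
Over one period the data $(u,u')$ become $(-u/2,-2u')$, so $\kappa=1$.
\end{proof}

\section{Operators with Prescribed Index}\label{Prescribed}

The signs in \eqref{AltForm} were chosen for the sake of the next lemma.
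Products of differential expressions are a familiar tool in the study of
deficiency indices, see \cite{KRZ}; here we need to control their coefficients.

\begin{lemma}\label{Weight}
Let $N$ be alternating of order $m$ and let $\rho$ be a positive continuous
function on $[0,\infty)$. There is a smooth function $p$ such that
\begin{equation*}
 N^\star pN=\sum_{k=0}^m(-1)^k\partial^kp_k\partial^k
 \quad\text{with $p_m=p$ and $p_k\geq\rho$ for $k=0,\dots,m$.}
\end{equation*}
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(0,\infty)$ be real and $f$ smooth. For $i\leq j$ there are
constants $\gamma_{ijk}$ such that
\begin{equation}\label{Parts}
 \int fu^{(i)}u^{(j)}
 =\sum_{i\leq k\leq(i+j)/2}\gamma_{ijk}\int f^{(i+j-2k)}(u^{(k)})^2,
\end{equation}
with $\gamma_{iii}=1$ and $\gamma_{iji}=(-1)^{j-i}/2$ for $j>i$. This is clear
for $j-i\leq1$, and follows in general by induction from
\begin{equation*}
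 \int fu^{(i)}u^{(j)}=-\int f'u^{(i)}u^{(j-1)}-\int fu^{(i+1)}u^{(j-1)}.
\end{equation*}
Apply \eqref{Parts} to each term of $\int p(Nu)^2$. Since a real symmetric
expression is determined by its quadratic form, $N^\star pN$ has the stated
form with
\begin{equation*}
 p_k=\sum(2-\delta_{ij})(-1)^{i+j}\gamma_{ijk}\,(c_ic_jp)^{(i+j-2k)}.
\end{equation*}
The sum is over $0\leq i\leq j\leq m$ with $i\leq k\leq(i+j)/2$. In it
$i+j-2k\leq m-k$, with equality only for $i=k$ and $j=m$. Thus
\begin{equation}\label{Leading}
 p_k=c_k\,p^{(m-k)}+\sum_{l<m-k}f_{kl}\,p^{(l)},
\end{equation}
where the smooth functions $f_{kl}$ depend only on $N$.

Given a smooth $h>0$, let $F=\exp\int_0^xh^{-1}$ and $p=F'$. By induction,
$F^{(l)}=Fh^{-l}(1+\pi_l)$, where $\pi_l$ is a polynomial without constant term
in $h,h',\dots,h^{(l-1)}$. So \eqref{Leading} becomes
\begin{equation*}
 p_k=Fh^{-(m-k+1)}(c_k+R_k).
\end{equation*}
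Here $R_k$ is a polynomial without constant term in $h,\dots,h^{(m)}$, whose
coefficients are continuous functions of $x$ depending only on $N$. There is
therefore a positive continuous function $\eps(x)$ such that the inequalities
$|h^{(l)}|\leq\eps(x)$, $0\leq l\leq m$, imply
\begin{equation*}
 h\leq1,\qquad |R_k|\leq c_k/2,\qquad c_k/(2h)\geq\rho\qquad(0\leq k\leq m).
\end{equation*}
As $F\geq1$, they imply $p_k\geq\rho$. They are satisfied by
$h=\sum h_j\phi_j$, where $\set{\phi_j}$ is a locally finite partition of unity
with compact supports and the constants $h_j>0$ are small enough.
\end{proof}

A nonzero solution of $Nu=0$ does not vanish on any interval. By compactness of
the unit sphere of $\ker N$, there is a continuous $\rho_N\geq1$ such that
$\int_j^{j+1}\rho_N|u|^2\geq1$ for all $j$ and all $u$ in that sphere. Then
\begin{equation}\label{Infinite}
 \int_0^\infty\rho_N|u|^2\,dx=\infty\qquad\text{if }0\ne u\in\ker N.
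\end{equation}

\begin{theorem}\label{FullRange}
Let $n\geq2$ and $n\leq d\leq2n$. There is an expression \eqref{Expression}
with smooth, strictly positive coefficients such that $d(M)=d$.
\end{theorem}

\begin{proof}
By Proposition~\ref{AllKappa} there is an alternating $N$ of order $n$ with
$\kappa(N)=d-n$. Let $M=N^\star pN$ be given by Lemma~\ref{Weight} with
$\rho=\rho_N$. The space $\G=\ker N\subset\ker M$ has dimension $n$, and its
nonzero elements have infinite energy by \eqref{Infinite}.
Proposition~\ref{Count} gives $d(M)=n+\kappa(N)=d$.
\end{proof}

\section{Leading Coefficient One}\label{Monic}

The leading coefficient in Theorem~\ref{FullRange} grows very fast. If it is
required to be constant, exactly one value of the index is lost.

\begin{theorem}\label{MonicRange}
The deficiency indices of the expressions \eqref{Expression} satisfying
\eqref{Positive} with $p_n=1$ are precisely $n,n+1,\dots,2n-1$. Each of them is
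attained with smooth, strictly positive coefficients.
\end{theorem}

We begin with the upper bound, for which we need a local estimate.

\begin{lemma}\label{Local}
There are $\eps,c>0$, depending only on $n$, with the following property. Let
$p_n=1$ and $\sum_{k<n}\int_0^1p_k=\eps$. For a real solution $u$ of $Mu=0$ on
$[0,1]$, let $\xi,\eta$ denote its data at $0$.
\begin{enumerate}
\item\label{Local1} Every such solution satisfies
$\int_0^1u^2\geq c\,|\xi\cdot\eta|$.
\item\label{Local2} If $R$ is a real positive definite symmetric matrix, there
is a solution $u\ne0$ with $\eta=R\xi$ and $Q_{[0,1]}(u)\geq c\,\xi\cdot\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\eps\leq1$. Let $Y$ be a solution of \eqref{System} with $\lambda=0$.
Let $Y^0$ be the solution with the same initial value of the system in which
$p_0,\dots,p_{n-1}$ are replaced by $0$. Gronwall's inequality gives
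\begin{equation}\label{Gronwall}
 |Y-Y^0|\leq C\eps|Y(0)|\quad\text{on }[0,1].
\end{equation}
The first component of $Y^0$ is the polynomial of degree less than $2n$ whose
derivatives at $0$ are, up to sign and order, the components of $Y(0)$. Its
norm in $L^2(0,1)$ is comparable to $|Y(0)|$. This proves part~\ref{Local1} for
small $\eps$.

Next let $\phi$ be the polynomial of degree less than $2n$ with
$\xi(\phi)(0)=\eta$ and $\xi(\phi)(1)=0$. Then $Q_{[0,1]}(\phi)\leq C|\eta|^2$,
and $Q_{[0,1]}(u,\phi)=-|\eta|^2$ by \eqref{Dirichlet}. The Cauchy--Schwarz
inequality yields
\begin{equation}\label{EtaBound}
 Q_{[0,1]}(u)\geq|\eta|^2/C.
\end{equation}

Let $\mu$ be the largest eigenvalue of $R$. If $\mu\geq\eps$, let $\xi$ be a
corresponding unit eigenvector. Then $\xi\cdot\eta=\mu$, and \eqref{EtaBound}
gives $Q_{[0,1]}(u)\geq(\eps/C)\,\xi\cdot\eta$. If $\mu<\eps$, let
$\xi=(1,\dots,1)$, so that $|\eta|\leq\eps\sqrt n$ and
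$\xi\cdot\eta\leq n\eps$. By \eqref{Gronwall}, the derivatives of $u$ of order
less than $n$ differ by $O(\eps)$ from those of $\sum_{k<n}x^k/k!$. For small
$\eps$ they are therefore at least $1/2$ on $[0,1]$, and
$Q_{[0,1]}(u)\geq\eps/4\geq\xi\cdot\eta/(4n)$.
\end{proof}

\begin{proposition}\label{NotCircle}
If $p_n=1$, then $d(M)\leq2n-1$.
\end{proposition}

\begin{proof}
We may assume $p_0\geq1$. Suppose $d(M)=2n$, so that $\ker M\subset L^2$ by
\eqref{RealCount}. With $\eps$ as in Lemma~\ref{Local}, define $x_0=0$ and
$x_{j+1}=x_j+\ell_j$ by
\begin{equation*}
 \sum_{k<n}\ell_j^{2n-2k-1}\int_{x_j}^{x_j+\ell_j}p_k\,dx=\eps.
\end{equation*}
The left side increases continuously from $0$ to $\infty$ with $\ell_j$, so
this makes sense. Since the coefficients are locally bounded, $x_j\to\infty$.

Let $\G$ be the $n$-dimensional space of real solutions of $Mu=0$ with
$\xi(u)(0)=0$. By \eqref{Dirichlet},
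\begin{equation*}
 Q_{[0,x]}(u,v)=\eta(u)(x)\cdot\xi(v)(x),\qquad u,v\in\G.
\end{equation*}
For $x>0$ this form is symmetric and positive definite. Hence the data at $x$
of the elements of $\G$ form the graph $\eta=R\xi$ of a positive definite
symmetric matrix. Let $G_j$, $j\geq1$, be the matrix of $Q_{[0,x_j]}$ in a
fixed basis $u_1,\dots,u_n$ of $\G$.

The substitution $x=x_j+\ell_jt$ takes the equation on $[x_j,x_{j+1}]$ to one
on $[0,1]$ with coefficients $\ell_j^{2n-2k}p_k$, to which Lemma~\ref{Local}
applies. It multiplies $\xi_k$ by $\ell_j^k$, $\eta_k$ by $\ell_j^{2n-1-k}$,
and the energy by $\ell_j^{2n-1}$. Part~\ref{Local2} of the lemma thus gives a
nonzero $u\in\G$ with $Q_{[0,x_{j+1}]}(u)\geq(1+c)Q_{[0,x_j]}(u)$. Since also
$G_{j+1}\geq G_j$, we obtain
\begin{equation*}
 \det G_{j+1}\geq(1+c)\det G_j.
\end{equation*}
Part~\ref{Local1} now gives
\begin{equation*}
 \sum_{i=1}^n\|u_i\|^2\geq c\,\ell_j^{2n}\tr G_j
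 \geq c\,\ell_j^{2n}\big((1+c)^{j-1}\det G_1\big)^{1/n}.
\end{equation*}
So $\ell_j$ decays exponentially, which contradicts $x_j\to\infty$.
\end{proof}

For earlier criteria excluding the limit-circle case see Atkinson and Evans
\cite{AE}.

\begin{proof}[Proof of Theorem~\ref{MonicRange}]
By Proposition~\ref{NotCircle} it remains to find examples. Constant
coefficients give $d=n$. The case $n=2$, $d=3$ is Theorem~\ref{LimitThree}
below. So let $n\geq3$ and $n\leq d\leq2n-1$. Choose an alternating $N$ of
order $n-1$ with $\kappa(N)=d-n$, and let
\begin{equation*}
 M=N^\star(-\partial^2+p)N=(\partial N)^\star(\partial N)+N^\star pN.
\end{equation*}
By \eqref{Parts}, the first term on the right has the form \eqref{Expression}
with leading coefficient $1$, and it does not depend on $p$. By
Lemma~\ref{Weight} we can choose $p$ so that the coefficients
$p_0,\dots,p_{n-1}$ of $M$ are at least $\rho_N$, and also $p\geq2b_j$ on
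$[j-1,j]$ for all $j\geq1$, with $b_j$ as in Lemma~\ref{TooLarge}.

Let $g$ solve $g''=pg$ with $g(0)=1$ and $g'(0)=0$. It is increasing, and
$g(j)\geq\int_{j-1}^j(j-t)p(t)\,dt\geq b_j$. The space
$\G=\set{u\st Nu\in\C g}$ has dimension $n$ and lies in $\ker M$. By
Lemma~\ref{TooLarge}, $\G\cap L^2=\ker N\cap L^2$. Now \eqref{Infinite} and
Proposition~\ref{Count} give $d(M)=n+\kappa(N)=d$.
\end{proof}

\section{Fourth Order Operators}\label{FourthOrder}

For $n=2$ the last construction would use a first order $N$, for which
$\kappa(N)=0$. We therefore examine the solutions directly. In this section $M$
is the expression \eqref{Fourth}, and we write $Mu=0$ as
\begin{equation}\label{FourSystem}
 u'''=z+pu',\qquad z'=-qu.
\end{equation}

\begin{theorem}\label{LimitTwo}
Let $p,q\geq0$. Suppose that, as $x\to\infty$,
\begin{equation*}
 \int_0^xp\,dt=O(x^{7/2})\qquad\text{or}\qquad q=O(x^2).
\end{equation*}
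Then $d(M)=2$. In particular, this holds if $p=O(x^{5/2})$.
\end{theorem}

\begin{theorem}\label{LimitThree}
For every $\eps>0$ there are smooth functions $p,q>0$ with
\begin{equation*}
 p=O(x^{5/2+\eps})\qquad\text{and}\qquad q=O(x^{2+\eps})
\end{equation*}
such that $d(M)=3$.
\end{theorem}

The first theorem rests on the following lemma.

\begin{lemma}\label{Arches}
Let $q\geq1$, and let $u\in L^2$ be a nonzero real solution of $Mu=0$ with
$u(0)=u'(0)=0$. Then the zeros of $u$ form a sequence
$0=a_0<a_1<\cdots\to\infty$. Let $j\geq1$, $a=a_j$, $b=a_{j+1}$, $\ell=b-a$ and
$v=|u'(a)|$. Then $v>0$,
\begin{equation}\label{ArchBounds}
 |u'(b)|^3\geq\frac43\,v^3,\qquad\text{and}\qquad
 \int_a^bu^2\,dx\geq\frac{c\,v^2\ell^3}{B^2},
\end{equation}
where $c>0$ is an absolute constant and
\begin{equation*}
 B=\min\Big\{\Big(1+\ell\int_a^bp\,dx\Big)^{1/3},\
 1+\ell\max_{[a,b]}q^{1/4}\Big\}.
\end{equation*}
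\end{lemma}

\begin{proof}
By \eqref{Dirichlet},
\begin{equation}\label{EnergyPositive}
 u'u''-uz=Q_{[0,x]}(u)>0\qquad\text{for }x>0.
\end{equation}
Let $a$ be a zero of $u$. If $a>0$, then $u'(a)u''(a)>0$. If $a=0$, then
$u''(0)$ and $u'''(0)$ are not both zero. In either case we may change the sign
of $u$ so that $u$ and $u'$ are positive immediately to the right of $a$. Since
$u\in L^2$, the derivative $u'$ has a first zero $x_*>a$. There $u''\leq0$, and
by \eqref{EnergyPositive} the numbers
\begin{equation*}
 A=u(x_*),\qquad T=-z(x_*)
\end{equation*}
are both positive. Let $b\leq\infty$ be the first zero of $u$ after $x_*$. The
function $z$ decreases on $[a,b)$.

On $[x_*,b)$ we have $u'''\leq-T+pu'$. Since $u'(x_*)=0$ and $u''(x_*)\leq0$,
the function $u'$ is negative immediately after $x_*$. As long as $u'\leq0$ we
have $u'''\leq-T$, so $u'$ remains negative. Thus $u$ is concave on $[x_*,b)$
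and $u(x_*+s)\leq A-Ts^3/6$ there. It follows that
\begin{equation}\label{Descent}
 b<\infty,\qquad T(b-x_*)^3\leq6A,\qquad z(b)<0.
\end{equation}
So there are infinitely many zeros, and they cannot accumulate because
$u\ne0$.

From now on $a>0$. Then $u'(a)=v>0$ and $u''(a)>0$. Also $z(a)>0$, by
\eqref{Descent} applied to $-u$ on the preceding interval. On $[a,x_*]$ we have
$u'''\geq z$. So if $a<t\leq x_*$, $\tau\geq0$ and $z(t)\geq-\tau$, then
$u'(a+s)\geq v-\tau s^2/2$ for $0\leq s\leq t-a$. Since $u$ increases on
$[a,x_*]$, integration gives
\begin{equation}\label{Ascent}
 u(t)\geq\tfrac23\,v\min\set{t-a,\sqrt{2v/\tau}\,}.
\end{equation}
For $t=x_*$ and $\tau=T$, the equation $u'(x_*)=0$ forces
$x_*-a\geq\sqrt{2v/T}$. Hence
\begin{equation}\label{Crest}
 TA^2\geq\tfrac89\,v^3.
\end{equation}

Let $H=-u^2z+2uu'u''-\frac23(u')^3$. By \eqref{FourSystem},
\begin{equation*}
 H'=qu^3+2pu(u')^2+2u(u'')^2\geq0\quad\text{on }[a,b].
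\end{equation*}
This identity amounts to testing the equation with $u^2$; compare the study of
fourth order operators on nonnegative functions by Langer and Maz'ya \cite{LM}.
We get $\frac23|u'(b)|^3=H(b)\geq H(x_*)=TA^2$. Together with \eqref{Crest}
this is the first inequality in \eqref{ArchBounds}.

We turn to the second. From \eqref{Descent} and \eqref{Crest} we obtain
$A\geq cv(b-x_*)$. So, by concavity,
\begin{equation}\label{RightPart}
 \int_{x_*}^bu^2\,dx\geq\tfrac13A^2(b-x_*)\geq cv^2(b-x_*)^3.
\end{equation}
Let $h=(x_*-a)/4$ and $U=u(a+3h)$. We claim that
\begin{equation}\label{LeftPart}
 U\geq cvh/B.
\end{equation}
This gives $\int_a^{x_*}u^2\geq hU^2\geq cv^2(x_*-a)^3/B^2$. Since $B\geq1$ and
one of $x_*-a$ and $b-x_*$ is at least $\ell/2$, the lemma then follows from
\eqref{RightPart}. We prove \eqref{LeftPart} with each of the two expressions
in the definition of $B$.

Let $\tau=\max\set{-z(a+h),0}$. By \eqref{Ascent} with $t=a+h$, either
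$U\geq\frac23vh$, and there is nothing to prove, or $\tau U^2\geq\frac89v^3$.
In the latter case $w=u'$ is positive on $J=[a+h,a+3h]$ and satisfies
$pw-w''=-z\geq\tau$ there. Let $\chi$ be the symmetric tent function of height
$1$ on $J$. As in Picone's identity, multiply by $\chi^2/w$ and integrate by
parts:
\begin{equation*}
 \tau\int_J\frac{\chi^2}w
 \leq\int_J\Big(p\chi^2+2\chi\chi'\frac{w'}w-\chi^2\frac{(w')^2}{w^2}\Big)
 \leq\int_Jp+\int_J(\chi')^2\leq\int_a^bp+\frac2h.
\end{equation*}
Moreover, $h^2=(\int_J\chi)^2\leq\int_Jw\int_J\chi^2/w\leq U\int_J\chi^2/w$.
Therefore
\begin{equation*}
 \tfrac89\,v^3h^3\leq\tau U^2h^3\leq U^3\Big(2+h\int_a^bp\Big),
\end{equation*}
which gives \eqref{LeftPart} with the first expression.

Finally let $\bar q=\max_{[a,b]}q$. For $0\leq s\leq h$ we have
$u'''(a+s)\geq z(a+s)\geq-\bar qUs$, because $z(a)>0$. Three integrations give
$U\geq u(a+s)\geq vs-\bar qUs^4/24$. With $s=\min\set{h,\bar q^{\,-1/4}}$ we
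get $U\geq vs/2$, which gives \eqref{LeftPart} with the second expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LimitTwo}]
We may assume $q\geq1$. If $d(M)\geq3$, then by \eqref{RealCount} there is a
solution $u$ as in Lemma~\ref{Arches}. Since $\ell\leq b$ and $b\geq a_1>0$,
either hypothesis gives $B\leq Cb^{3/2}$ with $C$ independent of $j$. By
\eqref{ArchBounds},
\begin{equation*}
 \|u\|^2\geq c\,(4/3)^{2j/3}\,(1-a_j/a_{j+1})^3,\qquad j\geq1.
\end{equation*}
So $\sum(1-a_j/a_{j+1})<\infty$, and $\prod_{j\geq1}a_j/a_{j+1}>0$. Hence the
$a_j$ are bounded, a contradiction.
\end{proof}

The proof suggests what a limit-$3$ example should look like. After each zero
the solution should be slowed down at a small height, and then kept almost
constant for a long time by a large $p$. The next lemma carries out one such
step.

\begin{lemma}\label{Step}
There is a constant $C_1\geq1$ with the following property. Let $0<\delta<1$,
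$\theta=C_1\delta^{-2}$, and $\omega,\omega_1\in(0,1]$. Then there are a number
$S$ with $\delta/(2\omega_1)\leq S\leq4+\delta/\omega_1$ and smooth functions
$U,Z,P,V$ on $[0,S]$ such that
\begin{enumerate}
\item $U'''=Z+PU'$ and $Z'=-VU$;
\item $(U,U',U'',Z)$ equals $(-1,-\omega,0,1)$ at $0$ and
$(\delta,\omega_1,0,-\theta)$ at $S$;
\item $|U|\leq4$, and $U''(s)=s$ for $0\leq s\leq1$;
\item $0\leq P\leq2\theta/\omega_1$ and $0\leq V\leq C_\delta$, where
$C_\delta$ depends only on $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cubic $f(s)=-1-\omega s+s^3/6$ has a single positive zero $s_0$, and
$1<s_0<3$. Since $f'(s_0)=3/s_0+2\omega$, we have $1\leq f'\leq8$ and
$0\leq f''\leq4$ on $[s_0,s_0+1]$. Fix a smooth nonincreasing function $\chi$
equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let
$h=\delta/32$. Define $U$ by
\begin{equation*}
 U(0)=-1,\qquad U'=\omega_1+(f'-\omega_1)\,\chi\Big(\frac{s-s_0}h\Big).
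\end{equation*}
Then $U=f$ on $[0,s_0+h]$, and $\omega_1\leq U'\leq8$ for $s\geq s_0$. Hence
$0<U(s_0+2h)\leq\delta/2$. After $s_0+2h$ the function $U$ is linear with slope
$\omega_1$, and we define $S$ by $U(S)=\delta$. The assertions on $S$ and $U$
follow. Moreover $|U'''|\leq C_1\delta^{-2}$ with a constant $C_1\geq1$ that
depends only on $\chi$. This fixes $\theta$. Let
\begin{equation*}
 Z=-\theta+(1+\theta)\,\chi\Big(\frac{2(s-s_0)}h\Big).
\end{equation*}
For $s\leq s_0+h/2$ we have $Z=U'''=1$, and we put $P=V=0$. For $s>s_0$ both
$U$ and $U'$ are positive, and we put
\begin{equation*}
 P=(U'''-Z)/U',\qquad V=-Z'/U.
\end{equation*}
The two definitions agree where both apply. For $s\leq s_0+h$ we have
$-\theta\leq Z\leq1=U'''$, and afterwards $Z=-\theta\leq U'''\leq\theta$. So
$0\leq P\leq2\theta/\omega_1$. Finally, $V$ is nonnegative and supported in
$[s_0+h/2,s_0+h]$, where $U\geq h/2$ and $|Z'|\leq C\theta/h$.
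\end{proof}

\begin{proof}[Proof of Theorem~\ref{LimitThree}]
Let $0<\delta\leq1/2$ and put
\begin{equation*}
 \theta=C_1\delta^{-2},\qquad R=\tfrac12\delta^{-2},\qquad
 \sigma_j=(\delta/\theta)^{j/3}\leq1.
\end{equation*}
For $j\geq0$ apply Lemma~\ref{Step} with $\omega=\sigma_jR^{-j}$ and
$\omega_1=\delta\sigma_jR^{-j-1}$, and attach the index $j$ to the resulting
objects. Let $x_0=0$ and $x_{j+1}=x_j+\sigma_jS_j$. Then
\begin{equation}\label{Lengths}
 R^{j+1}/2\leq x_{j+1}-x_j\leq R^{j+1}+4.
\end{equation}
On $[x_j,x_{j+1})$, with $s=(x-x_j)/\sigma_j$, define
\begin{equation*}
 u=(-\delta)^jU_j(s),\quad z=(-\theta)^jZ_j(s),\quad
 p=\sigma_j^{-2}P_j(s),\quad q=\sigma_j^{-4}V_j(s).
\end{equation*}
Since $\delta^j\sigma_j^{-3}=\theta^j$, the system \eqref{FourSystem} holds on
each of these intervals. At $x_j$, $j\geq1$, both one-sided limits of
$(u,u',u'',z)$ equal
\begin{equation*}
 (-1)^{j+1}\big(\delta^j,\,(\delta/R)^j,\,0,\,-\theta^j\big).
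\end{equation*}
So we have a solution on $[0,\infty)$ of the first order system for
$(u,u',u'',z)$, with piecewise smooth $p,q\geq0$. It satisfies
\begin{equation*}
 \int_{x_j}^{x_{j+1}}u^2\,dx\leq16\,\delta^{2j}(R^{j+1}+4),\qquad
 \int_{x_j}^{x_{j+1}}(u'')^2\,dx\geq\frac{\delta^{2j}}{3\sigma_j^3}
 =\frac{(\delta\theta)^j}3.
\end{equation*}
As $\delta^2R=1/2$ and $\delta\theta>1$, we get $u\in L^2$ and
$u''\notin L^2$.

On $[x_j,x_{j+1})$ we have $1+x\geq R^j/2$ by \eqref{Lengths}, and
\begin{equation*}
 p\leq2(\theta R/\delta)^{j+1},\qquad q\leq C_\delta(\theta/\delta)^{4j/3}.
\end{equation*}
Hence $p=O(x^\alpha)$ and $q=O(x^\beta)$, where
\begin{equation*}
 \alpha=\frac{\log(\theta R/\delta)}{\log R},\qquad
 \beta=\frac{4\log(\theta/\delta)}{3\log R}.
\end{equation*}
As $\delta\to0$ these tend to $5/2$ and $2$. Fix $\delta$ so that
$\alpha<5/2+\eps$ and $\beta<2+\eps$.

Now mollify $p$ in small neighborhoods of the $x_j$, and add small smooth
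positive functions to $p$ and $q$. This can be done so that the growth bounds
persist and Lemma~\ref{Stability} applies. The new equation has a solution
$\tilde u$ such that $\tilde u-u$ and $\tilde u''-u''$ are $O(e^{-x})$. So
$\tilde u\in L^2$ and $Q(\tilde u)=\infty$. Proposition~\ref{Count} with
$\G=\C\tilde u$ gives $d(M)\geq3$, and Proposition~\ref{NotCircle} gives
$d(M)\leq3$.
\end{proof}

\section{Applications and Examples}\label{Examples}

\begin{remark}
In Theorems~\ref{FullRange}, \ref{MonicRange} and \ref{LimitThree} the
coefficients may be taken to be restrictions of entire functions. Indeed, by
Carleman's theorem \cite{Ca}, a real continuous function on $\R$ can be
approximated by a real entire function within any positive continuous error.
Approximate the nonconstant coefficients in this way, and apply
Lemma~\ref{Stability} to \eqref{System} with $\lambda=i$. For a small enough
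error the index, the positivity and the growth bounds are all preserved. By
contrast, \eqref{Fourth} is limit-$2$ if $p$ and $q$ are polynomials
\cite{Ka76}.
\end{remark}

In order four the construction of Section~\ref{Prescribed} can be made
explicit. If $N=\partial^2-a\partial+b$ with constant $a$, then $N^\star pN$
has the coefficients
\begin{equation}\label{Explicit}
 p_2=p,\qquad p_1=(a^2-2b)p+ap',\qquad p_0=b^2p+a(bp)'+(bp)''.
\end{equation}

\begin{example}
Let $a=1$, $b=e^{4x}-\frac34$ and $p=\exp(e^{4x})$. Then
$p_1=(2e^{4x}+\frac52)p>0$. Also $p_0\geq b^2p>0$, since $b$ and $p$ are
positive, increasing and convex. The kernel of $N$ is spanned by the functions
\begin{equation*}
 e^{-x/2}\exp(\pm ie^{2x}/2).
\end{equation*}
Its nonzero elements are square integrable and have infinite energy. By
Proposition~\ref{Count}, $N^\star pN$ is limit-circle.
\end{example}

\begin{example}
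Let $b$ be smooth, positive, of period $3\pi/4$, and close in $L^1(0,3\pi/4)$
to the function \eqref{Meissner}. Let $a>0$ be small. The Floquet multipliers
of $N$ are then close to $-1/2$ and $-2$, so $\kappa(N)=1$. Take $p=e^{\nu x}$.
For large $\nu$ the coefficients \eqref{Explicit} are all at least
$e^{\nu x}$, and the decaying solution of $Nu=0$ has infinite energy. Thus
$d(N^\star pN)=3$. In the variable $t=e^{-x}$ this expression looks like a cone
operator with weight $t^{-\nu}$, except that it is homogeneous only under a
discrete group of dilations. A single negative multiplier takes the place of a
conjugate pair of indicial roots, and this removes the parity restriction found
in the appendix of Section~\ref{Pairing}.
\end{example}

We have used repeatedly that a function of infinite energy is not in $\Dom_F$.
One may ask whether, conversely, $u\in\Dom_{\max}$, $\xi(u)(0)=0$ and
$Q(u)<\infty$ imply $u\in\Dom_F$. For $p_0\geq1$ this would force the space of
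solutions of $Mu=0$ with finite energy to have dimension $n$. That dimension is
the Dirichlet index studied by Kauffman \cite{Ka79}. Read \cite{Re} proved that
it is $2$ in order four under a condition on $p_2$ which holds for
nondecreasing $p_2$. Our last example shows that some condition is needed.

\begin{example}
Let $\beta\in C_c^\infty(-1,1)$ be even and nonnegative, with integral $1$. For
$j\geq1$ put $\beta_j(x)=8^j\beta(8^jx)$, $\gamma_j(x)=\beta_j(x-3j)$ and
$\pi_j(x)=\beta_j(x-3j-2)$. Let $n=2$ and
\begin{equation*}
 p_2=\Big(e^{-x}+\sum_{j\geq1}\gamma_j\Big)^{-1},\qquad p_1=1,\qquad
 p_0=1+\sum_{j\geq1}16^j\pi_j.
\end{equation*}
Let $\mathcal H$ be the Hilbert space of functions of finite energy, with inner
product $Q$.

On $I_j=[3j,3j+3]$ let $\phi_j$ solve $\phi_j''=-3\pi_j$ with $\phi_j(3j)=0$
and $\phi_j'(3j)=1$. Then $\phi_j(3j+3)=0$ and $\phi_j'(3j+3)=-2$, so
\begin{equation*}
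 u(3j)+2u(3j+3)=\int_{I_j}(\phi_ju''+3\pi_ju)\,dx,\qquad u\in\mathcal H.
\end{equation*}
We have $\int_{I_j}\phi_j^2/p_2\leq C(e^{-3j}+64^{-j})\leq C\,16^{-j}$ and
$\int\pi_j^2/p_0\leq16^{-j}$. The right side is therefore at most
$C4^{-j}Q(u)^{1/2}$ in modulus. It follows that
\begin{equation*}
 \Lambda(u)=\lim_{j\to\infty}(-2)^ju(3j)
\end{equation*}
is a bounded functional on $\mathcal H$. It vanishes on
$C_c^\infty[0,\infty)$.

To see that $\Lambda\ne0$, let $v_0$ be linear on each $[3j,3j+3]$, $j\geq0$,
with $v_0(3j)=(-2)^{-j}$. Note that $v_0(3j+2)=0$. Let $v$ be obtained by
replacing $v_0$ by $v_0*\beta_j$ near $3j$, for each $j\geq1$. Since $\beta$ is
even, $v=v_0$ outside the intervals $|x-3j|<8^{-j}$. Both $v$ and $v'$ decay
exponentially, and $v''=\sum s_j\gamma_j$ with $s_j=O(2^{-j})$. Hence
$\int p_2(v'')^2\leq\sum s_j^2$ and $16^j\int\pi_jv^2\leq4^{-j}$. So
$v\in\mathcal H$, and $\Lambda(v)=1$ because
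$v(3j)=(-2)^{-j}(1+O(8^{-j}))$.

The functionals $u(0)$, $u'(0)$ and $\Lambda(u)$ are thus linearly independent,
and they vanish on $C_c^\infty(0,\infty)$. Their Riesz representatives in
$\mathcal H$ are three independent solutions of $Mu=0$ with finite energy. Some
nonzero combination $u$ of them has $u(0)=u'(0)=0$. It belongs to
$\Dom_{\max}$, but not to $\Dom_F$, since the Friedrichs extension is bounded
below by $1$.
\end{example}

\end{document}
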